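\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}{Question}[section]

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\N{\mathcal N}

\title{The image Milnor number and the topological type of finitely determined germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The image Milnor number $\mu_I$ of a finitely determined holomorphic germ from $\C^n$ to $\C^{n+1}$ counts the spheres in the image of a stable perturbation. It is known to be a topological invariant for $n\le 2$. We prove that it depends only on the embedded topological type of the image for germs of corank one in every dimension, and for germs of any corank if $n\le 4$. The same holds for the Euler characteristic of each stratum of the perturbation, in particular for the number of isolated stable singularities of each type. The proof transfers the global normal framing of the map to its multiple point spaces, extending a construction of Pint\'er and Terpai.
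\end{abstract}

\section{Introduction}

\subsection{The purpose of the paper}

Let $\Phi:(\C^n,0)\to(\C^{n+1},0)$ be a finitely determined holomorphic germ with image $(X,0)$. If $\Phi$ has corank one, or if $(n,n+1)$ is in Mather's nice dimensions, then $\Phi$ has a stable perturbation $\Phi_t$. Mond \cite{Mond} proved that the image of $\Phi_t$ is homotopy equivalent to a wedge of $n$-spheres. Their number is the \emph{image Milnor number} $\mu_I(\Phi)$, the counterpart for maps of the Milnor number of a hypersurface. The classical Milnor number is a topological invariant, because the Milnor fibre can be recovered from the complement of the hypersurface \cite{Le}. No such description is available for the image of $\Phi_t$.

Fern\'andez de Bobadilla, Pe\~nafort and Sampaio \cite{dBPS} proved that $\mu_I$ is nevertheless a topological invariant for $n=2$. For $n\geq3$, the results known to us concern families: Gim\'enez Conejero and Nu\~no-Ballesteros \cite{GN} showed that $\mu_I$ is constant in a good topologically trivial unfolding. Their argument uses conservation of $\mu_I$ under deformation, and it does not apply to two germs related only by a homeomorphism. The two problems can have different answers. The multiplicity of an isolated hypersurface singularity is constant in $\mu$-constant families \cite{dBP}, while homeomorphic germs with different multiplicities have recently been announced \cite{OAI}.

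In this paper we treat pairs of germs with $n\ge3$. The image of $\Phi_t$ is stratified by the stable types $\gamma$, and $e_\gamma(\Phi)$ denotes the Euler characteristic of the stratum of type $\gamma$ (see Subsection~\ref{ss:stab}).

\begin{thm}\label{th:main}
Let $\Phi,\Phi':(\C^n,0)\to(\C^{n+1},0)$, $n\geq 3$, be finitely determined germs with images $X$ and $X'$. Assume that a germ of homeomorphism of $(\C^{n+1},0)$ maps $X$ onto $X'$, and that
\begin{enumerate}[(a)]
\item $\Phi$ has corank at most one, or
\item $n\le4$.
\end{enumerate}
Then $e_\gamma(\Phi)=e_\gamma(\Phi')$ for every type $\gamma$. In particular $\mu_I(\Phi)=\mu_I(\Phi')$.
\end{thm}

For example, the number of quadruple points of any finitely determined germ from $\C^3$ to $\C^4$ is a topological invariant. In corank one, so are the Milnor numbers of all multiple point spaces. We make no assumption on orientations or on the regularity of the homeomorphism. The case of corank at least two with $n\geq5$ is not settled here.

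\subsection{Summary of the results for framings}

For $n=2$, let $C$ and $T$ be the numbers of cross caps and triple points of $\Phi_t$. Then $C-3T$ is the Ekholm--Sz\H{u}cs linking invariant $L$ of the immersion $S^3\looparrowright S^5$ associated with $\Phi$ \cite{ESz,NP,PS}. Pint\'er and Terpai \cite[Section 3]{PT} analysed $L$ through an isomorphism $\Xi$, which identifies the normal bundle of the double point curve at a point with the normal bundle of the immersion at the other point of the fibre. It turns the global normal framing of the immersion into a framing of the curve, and $L$ measures how far this framing is from the Seifert framing.

We apply their idea to all projections $q_k:D^{k+1}\to D^k$ between consecutive multiple point spaces, in the topological category. The new feature is that the link of the germ now has singular points. We show that the transferred framing has a pole of order two along each diagonal of $D^{k+1}$ which involves the last point (Lemma~\ref{le:pole}). This has two consequences. First, a topological equivalence which preserves the coorientation of the image also preserves those of the diagonals. Second, for a map between spheres, the class of $q_k(D^{k+1})$ is twice the sum of the diagonals of $D^k$ (Corollary~\ref{co:closed}). For $n=2$ this is the relation $C=3T$ for closed maps, which underlies the invariance of $L$. The recursion we use is that of Herbert and Kleiman \cite{Her,Kl}, and the passage to closed maps is in the spirit of \cite{ESz}.

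\subsection{Summary of the results for finitely determined germs}

The proof in \cite{dBPS} combines $L$ with the Euler characteristics of two Milnor fibres, those of the image and of the double point curve. In corank one we use many more Milnor fibres, which live on the multiple point spaces. They are topological invariants, and they determine the numbers $e_\gamma$ through a triangular system of equations.

In higher corank we no longer have equations for the diagonals, and only the two original Milnor fibres remain available. We then glue the stable perturbations of $\Phi$ and $\Phi'$ to a topological map $S^{2n}\to S^{2n+2}$. For $n\le4$, the framing formula and the topology of normal surface singularities express every difference $e_\gamma(\Phi)-e_\gamma(\Phi')$ as a multiple of one intersection number $\kappa$. The two Milnor fibres then force $\kappa=0$.

\subsection{Structure of the article}

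Section~\ref{s:prelim} collects the definitions and the results we quote. Section~\ref{s:fram} is purely topological and contains the framing formula. Section~\ref{s:milnor} studies the Milnor fibres and settles the corank one case for $n\geq5$. Section~\ref{s:glue} treats $n=3$ and $n=4$. Section~\ref{s:que} lists some questions.

\section{Preliminaries}\label{s:prelim}

\subsection{Morin maps and their multiple points}\label{ss:morin}

For the facts in this subsection and the next we refer to \cite{MM,MN}.

Consider a stable multigerm from $\C^n$ to $\C^{n+1}$ whose branches have corank at most one. Up to left-right equivalence it is determined by its \emph{type}, the partition $\gamma=(k_1,\dots,k_r)$ formed by the multiplicities of the branches. A branch of multiplicity $1$ is an immersion. A branch of multiplicity $k\geq2$ is a trivial unfolding of
\begin{equation}\label{eq:normal}
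(u,v,y)\mapsto\Big(u,\ v,\ y^k+\sum_{i=1}^{k-2}u_iy^i,\ \sum_{i=1}^{k-1}v_iy^i\Big).
\end{equation}
For $k=2$ this is the cross cap. The images of different branches have equations in separate variables. The type $\gamma$ occurs in codimension $\sum(2k_i-1)$ in the target. We write $r(\gamma)=r$ and $|\gamma|=\sum k_i$.

A finite holomorphic map $f:M\to N$ with only such multigerms will be called a \emph{Morin map}. Its multiple point space $D^k=D^k(f)\subset M^k$ consists of the tuples $(x_1,\dots,x_k)$ with a common image in which no point is repeated more often than its multiplicity. Thus $D^1=M$, and we put $D^0=N$. Let $q_k:D^{k+1}\to D^k$ forget the last entry, with $q_0=f$.

\begin{enumerate}[(M1)]
\item $D^k$ is a complex manifold of dimension $n+1-k$, or empty. The \emph{diagonals} $\Sigma_{ij}=\{x_i=x_j\}$ are smooth hypersurfaces of $D^k$, with local equations $y_i-y_j$, where $y$ is a coordinate along the kernel of $df$. The diagonal $\Sigma=\Sigma_{12}\subset D^2$ is identified with the singular set of $f$, which has codimension $2$ in $M$.
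\item Let $D_\gamma\subset D^{|\gamma|}$ be the set of tuples whose first $k_1$ entries agree, whose next $k_2$ entries agree, and so on. It is smooth, transversally cut out by the corresponding differences $y_i-y_j$, and it maps finitely onto the closure of the stratum of type $\gamma$.
\item Each $q_k$ is a Morin map, and $D^j(q_k)=D^{k+j}$. Its type at $z\in D^k$ is obtained from that of $f$ by lowering the multiplicity of each point by the number of its occurrences in $z$. Its singular set is $q_{k+1}(\Sigma_{k+1,k+2})$.
\end{enumerate}

\subsection{Invariants of the stabilization}\label{ss:stab}

By the Mather--Gaffney criterion, a finitely determined germ $\Phi$ is stable off the origin. Assume that $\Phi$ has corank at most one or that $n\le4$. Stable germs of corank at least two require $n\geq6$, so $\Phi$ is a Morin map off the origin. It has a \emph{stabilization}, an unfolding $(\Phi_t,t)$ with $\Phi_t$ a Morin map for $t\neq0$. Every unfolding of $\Phi$ is locally analytically trivial at the points where the unfolded map is stable.

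Fix a \emph{Milnor ball} $B\subset\C^{n+1}$, that is, a small closed ball such that all concentric spheres in it are transverse to the strata of $\Phi$. Take $t\neq0$ small. All spaces associated with $\Phi$ and $\Phi_t$ are considered over $B$. Near $\partial B$ the stabilization is smoothly trivial, and $\Phi$ is a product in the radial direction.

Let $e_\gamma(\Phi)$ be the Euler characteristic of the set of points of $B$ where $\Phi_t$ has type $\gamma$. For a zero-dimensional type this is the number of such points. The Euler characteristic is additive over the strata, and $\Phi_t^{-1}(B)$ is a ball, so
\begin{equation}\label{eq:sums}
1+(-1)^n\mu_I(\Phi)=\sum_\gamma e_\gamma(\Phi),\qquad 1=\sum_\gamma r(\gamma)\,e_\gamma(\Phi).
\end{equation}

If $\Phi$ has corank one, we write it as $\Phi(x,y)=(x,\Phi_1(x,y),\Phi_2(x,y))$ with $x\in\C^{n-1}$. Then for $k\le n$ the germ $D^k(\Phi)$ is empty or an isolated complete intersection singularity of dimension $n+1-k$, and $D^k(\Phi_t)$ is its Milnor fibre \cite{MM}. If its dimension is at least $3$, its link is simply connected \cite{Hamm}. In higher corank we only use the manifolds $D^k(\Phi)\setminus0$, whose closures are analytic germs.

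\subsection{Topological equivalence}\label{ss:topeq}

The germ $\Phi$ is the normalization of $X$. By the uniqueness of the topological normalization \cite[Section 4.1]{GM}, a homeomorphism $\psi$ as in Theorem~\ref{th:main} lifts to a germ of homeomorphism $\phi$ of $(\C^n,0)$ with $\Phi'\circ\phi=\psi\circ\Phi$.

Suppose that both germs are Morin maps off the origin. The multiplicity of a Morin branch is the largest number of points in a nearby fibre, so $\psi$ preserves the types. Hence $\phi$ induces homeomorphisms $D^k(\Phi)\setminus0\to D^k(\Phi')\setminus0$, which commute with projections and permutations.

The stratum of type $(1)$ is connected, so $\psi$ either preserves or reverses its complex coorientation. Replacing $\Phi'$ by $x\mapsto\overline{\Phi'(\bar x)}$ does not change the numbers $e_\gamma$. Therefore \emph{we always assume that $\psi$ preserves the coorientation of the image.}

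\subsection{Results from the topology of manifolds}

The following results are used only for $n=4$.

\begin{enumerate}[(T1)]
\item A locally flat submanifold of codimension $2$ in a topological manifold of dimension at least $5$ has a normal plane bundle, which is unique up to isotopy \cite{KS1}.
\item Rational Pontryagin classes are defined for topological microbundles, and $p_1=3\sigma$ holds for closed oriented topological $4$-manifolds \cite{KS2}.
\item If two oriented links of normal surface singularities are topologically $h$-cobordant, then they are homeomorphic by an orientation preserving map. Indeed, the $h$-cobordism has zero torsion \cite{KwS}, and a simple homotopy equivalence of such $3$-manifolds is homotopic to a homeomorphism \cite{Tur}. The singularities then have the same minimal good resolution graph \cite{Neu}.
\item Let $Y$ be a compact almost complex $4$-manifold whose first Chern class is torsion on $\partial Y$. Then $c_1^2-2\chi(Y)-3\sigma(Y)$ depends only on the oriented boundary and the homotopy class of its field of complex tangencies \cite[Section 4]{Gom}.
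\end{enumerate}

\section{Transfer of the global normal framing}\label{s:fram}

\subsection{Preliminary summary of the section}

We define normal line bundles in a way that is preserved by homeomorphisms. We then transfer a framing of the normal bundle of a Morin map to the normal bundle of $q_k$, and compute its order along the diagonals. This gives the Chern class of the latter bundle.

\subsection{Normal line bundles}\label{ss:nu}

Let $j:M\to N$ be a cooriented locally flat immersion of real codimension $2$. It extends to a local homeomorphism $W\to N$, where $W$ is a manifold containing $M$ as a closed submanifold. The germ along $M$ of this \emph{induced neighbourhood} is unique. The Thom class in $H^2(W,W\setminus M;\Z)$ defines a complex line bundle on $W$ with a trivialization off $M$. Let $\nu(j)$ be its restriction to $M$.

Since $H^1(W,W\setminus M;\Z)=0$, this bundle is defined up to an isomorphism which is unique up to homotopy. It is therefore natural with respect to coorientation preserving homeomorphisms and transverse pull-backs. For holomorphic $j$ it is the usual normal bundle $\O(M)|_M$.

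A \emph{topological Morin map} is a proper map $G:M\to N$ of topological manifolds of dimensions $2n$ and $2n+2$, with a coorientation of its image, satisfying the following condition. Locally over $N$, the map $G$ is topologically equivalent to a Morin map with its complex coorientation. We call these local equivalences \emph{charts}. The types and the objects $D^k$, $q_k$, $\Sigma_{ij}$ do not depend on the charts.

Suppose that the last entry of a point of $D^{k+1}$ is not in $\Sigma$. Near that point $q_k$ is the transverse pull-back of the immersion $G|_{M\setminus\Sigma}$ by the map $D^k\to N$. Thus $q_k$ inherits a coorientation, which is the complex one in every chart. On the set of such points we get an isomorphism
\[
\Xi:\ \nu(q_k)\longrightarrow x_{k+1}^*\,\nu(G).
\]
For $k=1$ and an immersion $S^3\looparrowright\R^5$, this is the isomorphism of \cite[Section 3.2]{PT}, up to inversion. The singular set of $q_k$ has real codimension $4$, so $\nu(q_k)$ extends uniquely over it.

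\subsection{The transferred framing along the diagonals}

The \emph{order} of a trivialization along a submanifold of codimension $2$ is the relative Chern number on an oriented meridian disc. Generic points of $\Sigma_{i,k+1}\subset D^{k+1}$ lie over points of type $(2,1,\dots,1)$ with $k$ branches.

\begin{lem}\label{le:pole}
Let $\N$ be a trivialization of $\nu(G)$ on $U\setminus\Sigma$, where $U$ is a neighbourhood of a cross cap point. At the corresponding generic points of $\Sigma_{i,k+1}$, the trivialization $\Xi^{-1}\N$ of $\nu(q_k)$ has order $-2$, if the meridian disc is oriented by the complex structure of any chart.
\end{lem}

\begin{proof}
We work in a chart, and take $U$ to be a ball. Then $U\setminus\Sigma$ is simply connected. Hence $\N$ is homotopic to the holomorphic trivialization on which the form $\omega(v)=\det(dG,v)$ takes the value $1$. The smooth branches and the trivial parameters split off as direct factors, so we may assume that $k=1$ and $G(x,y)=(x,y^2,xy)$.

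Now $D^2$ consists of the pairs $((0,y),(0,-y))$, and $\Sigma=\{y=0\}$. The vector $\partial_x$ at the first point generates $\nu(q_1)$, also for $y=0$. Its image under $dG$ is $(1,0,y)$. Evaluating $\omega$ at the second point on this vector gives
\[
\det\begin{pmatrix}1&0&1\\0&-2y&0\\-y&0&y\end{pmatrix}=-4y^2 .
\]
Therefore $\Xi^{-1}\N=-\partial_x/(4y^2)$.
\end{proof}

Reversing the meridian disc would change the order to $+2$. Hence the coorientation of the diagonals does not depend on the chart, and we obtain the following.

\begin{cor}\label{co:coor}
The homeomorphisms of Subsection~\ref{ss:topeq} preserve the complex coorientations of all the maps $q_k$ and of all the diagonals.
\end{cor}

Let $s_{ij}\in H^2(D^k)$ be the class of $\Sigma_{ij}$, write $s=s_{12}\in H^2(D^2)$, and put
\[
w_k=\sum_{1\le i<j\le k}s_{ij}.
\]
By (M1), $q_k^*s_{ij}=s_{ij}$ for $i,j\le k$.

\begin{prop}\label{pr:transfer}
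If $\nu(G)$ is trivial on $M\setminus\Sigma$, then
\[
c_1(\nu(q_k))=-2\sum_{i=1}^k s_{i,k+1}=-2(w_{k+1}-q_k^*w_k).
\]
\end{prop}

\begin{proof}
A global trivialization is transferred by $\Xi$ to a trivialization of $\nu(q_k)$, defined off the diagonals $\Sigma_{i,k+1}$ and the singular set of $q_k$. The singular set has real codimension $4$, and the orders along the diagonals are given by Lemma~\ref{le:pole}.
\end{proof}

\begin{cor}\label{co:c1}
For a holomorphic Morin map between domains in $\C^n$ and $\C^{n+1}$ we have $c_1(D^k)=2w_k$ and $c_1(\Sigma)=s|_\Sigma$.
\end{cor}

\begin{proof}
The form $\omega$ trivializes the normal bundle. Use $c_1(D^{k+1})=q_k^*c_1(D^k)-c_1(\nu(q_k))$ inductively, and then adjunction for $\Sigma\subset D^2$.
\end{proof}

\begin{cor}\label{co:closed}
Let $G:S^{2n}\to S^{2n+2}$, $n\geq2$, be a topological Morin map. Then Proposition~\ref{pr:transfer} applies to $G$, and $(q_k)_*1=2w_k$ in $H^2(D^k)$ for $1\le k\le n$.
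\end{cor}

\begin{proof}
By Alexander duality $H^2(S^{2n}\setminus\Sigma;\Z)=0$, so $\nu(G)$ is trivial. Next we verify Herbert's formula
\[
q_k^*(q_k)_*1=c_1(\nu(q_k))+(q_{k+1})_*1 .
\]
Removing the singular set of $q_k$ does not change $H^2(D^{k+1})$. Pull back the cycle $q_k(D^{k+1})$ to the induced neighbourhood of the remaining part. The result is the sum of the zero section and of the other sheets. The zero section contributes $c_1(\nu(q_k))$. By (M3), the other sheets meet it along $q_{k+1}(D^{k+2})$, transversally at generic points. This proves the formula.

Since $(q_1)_*1\in H^2(S^{2n})=0$ and $w_1=0$, the statement follows by induction from Proposition~\ref{pr:transfer}.
\end{proof}

\section{Milnor fibres on the multiple point spaces}\label{s:milnor}

\subsection{Preliminary summary of the section}

We consider functions on the multiple point spaces whose zero sets are preserved by topological equivalences. The Euler characteristics of their Milnor fibres are computed in two ways: from cyclic covers, which shows their invariance, and from the stabilization, which expresses them in terms of the $e_\gamma$.

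\subsection{Cyclic covers}\label{ss:cyclic}

Let $h$ be a holomorphic function on a reduced analytic germ $(Z,0)$, with zero set $A$ and Milnor fibre $F_h$. It defines a class $[h]\in H^1(Z\setminus A;\Z)$. By the fibration theorem of Milnor and L\^e, the infinite cyclic cover associated with $[h]$, which may be disconnected, is homotopy equivalent to $F_h$. So a homeomorphism of pairs of germs which preserves $[h]$ also preserves $\chi(F_h)$. This is the argument of \cite{Le}.

Suppose that $Z\setminus0$ is smooth, $H^1(Z\setminus0;\Z)=0$, and $h$ is reduced. Then $[h]$ is the only class which takes the value $1$ on every meridian of $A$. Hence it is preserved by every homeomorphism that preserves the coorientation of $A$.

For surfaces this uniqueness can fail, and we use a version of A'Campo's formula \cite{AC} instead. Let $(Z,0)$ be a normal surface germ and $A\subset Z$ a nonempty reduced curve. Take a good embedded resolution $\widetilde Z$, with nonempty exceptional divisor $E=\sum E_v$ and strict transform $\widetilde A$. There are unique rational numbers $m_v$ with $(\widetilde A+\sum m_vE_v)\cdot E_w=0$ for all $w$, and they are positive \cite{Mum}. Let $E_v^\circ$ be the part of $E_v$ lying on no other component of $E\cup\widetilde A$, and put
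\[
\rho(Z,A)=\sum_v m_v\,\chi(E_v^\circ).
\]

\begin{lem}\label{le:rho}
\begin{enumerate}[(a)]
\item There is a class $\xi\in H^1(Z\setminus A;\Q)$ with value $1$ on each meridian of $A$. Every such class has value $m_v$ on the meridian of $E_v$.
\item If $\ell\xi$ is integral, $\ell>0$, then the associated infinite cyclic cover has Euler characteristic $\ell\rho(Z,A)$.
\end{enumerate}
Hence $\rho(Z,A)$ is invariant under homeomorphisms of germs which preserve the coorientation of $A$. If $h$ is a reduced equation of $A$, then $\chi(F_h)=\rho(Z,A)$.
\end{lem}

\begin{proof}
Consider the cohomology sequence of the pair $(\widetilde Z,Z\setminus A)$. It shows that a collection of numbers is the collection of meridian values of some class if and only if the divisor with these coefficients is zero in $H^2(\widetilde Z;\Q)$. This proves (a).

Up to homotopy, $Z\setminus A$ is a union of pieces $E_v^\circ\times S^1$ glued along tori. The class $\ell\xi$ has value $\ell m_v>0$ on the circle factor. Over such a piece the cyclic cover is homotopy equivalent to an $\ell m_v$-sheeted cover of $E_v^\circ$. Over each torus it is homotopy equivalent to finitely many circles. Now (b) follows from the Mayer--Vietoris sequence.
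\end{proof}

\subsection{Computation from the stabilization}

Let $\mathcal Z=\bigcup_t Z_t$ be one of the families $D^k(\Phi_t)$ or $D_\gamma(\Phi_t)$, with fibres of positive dimension. If $\Phi$ has corank at least two, we only allow the target and the source. Off the origin $\mathcal Z$ is smooth, and it is stratified by the components of the preimages of the type strata. This stratification is locally analytically trivial, hence Whitney regular.

\begin{lem}\label{le:cons}
Let $h$ be a holomorphic function on $\mathcal Z$ whose zero set is a hypersurface and, off the origin, a union of strata. Then for small $t\ne0$
\[
\chi(F_{h|Z_0})=\int_{Z_t\cap h^{-1}(0)}\chi(F_{h|Z_t,\,z})\,d\chi(z),
\]
where $F_{h|Z_t,\,z}$ is the Milnor fibre at $z$.
\end{lem}

\begin{proof}
Let $R$ be the squared norm of the image point in $\C^{n+1}$. Near $\partial Z_0$, the map $(t,R)$ is a submersion on every stratum. The stratification satisfies Thom's condition $a_h$ by \cite{BMM}. Hence, for some $\eta>0$, the map $(h,t)$ is a submersion on the boundary of $\mathcal Z$ over the set $\{0<|h|<\eta,\ |t|<\eta\}$. By Ehresmann's theorem, it is a locally trivial fibration over its regular values in this set.

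Fix a small $\delta\neq0$. Then $(\delta,0)$ is a regular value with fibre $F_{h|Z_0}$, and so $(\delta,t)$ has the same fibre for small $t$. The function $h|Z_t$ has finitely many critical values, so we may replace $\delta$ by $\delta'$ with $0<|\delta'|\ll|t|$. The cohomology of this last fibre is the hypercohomology of the nearby cycles of $h|Z_t$. Taking Euler characteristics gives the formula.
\end{proof}

\begin{lem}\label{le:local}
The Milnor fibre of the image of a Morin multigerm of type $\gamma$ has Euler characteristic $k$ if $\gamma=(k)$, and $0$ if $r(\gamma)\geq2$.
\end{lem}

\begin{proof}
The equation is weighted homogeneous, so its Milnor fibre is an affine level set. If $r(\gamma)\geq2$, the equation is a product of two polynomials in separate variables, and the level set fibres over $\C^*$.

Let $\gamma=(k)$ with $k\geq2$. By \eqref{eq:normal}, the equation is the resultant of a monic polynomial $P$ of degree $k$ without $y^{k-1}$ term and an arbitrary polynomial $Q$ of degree less than $k$. Project the level set to the space of the polynomials $P$. If $P$ has $j$ distinct roots, the fibre is the product of an affine space and a $(j-1)$-dimensional subgroup of $(\C^*)^j$. So only $P=y^k$ contributes, and its fibre $\{Q(0)^k=1\}$ has Euler characteristic $k$.
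\end{proof}

Let $\Phi$ have corank one, and take a stable unfolding containing the stabilization. Its $k$-th multiple point space is smooth. Let $\lambda_k$ be a reduced equation in it of the image of $q_k$, with $\lambda_k=1$ if this image is empty. For $k=0,1$ we can define $\lambda_k$ in any corank, directly on the target and the source of the stabilization. By local triviality, $\lambda_k$ restricts to a reduced equation on each $D^k(\Phi_t)$, and on $D^k(\Phi)\setminus0$.

Let $a_{k,\gamma}$ be the sum of the Euler characteristics of the Milnor fibres of $\lambda_k$ at the points of $D^k$ over one point of type $\gamma$. By (M3) and Lemma~\ref{le:local} it depends only on $k$ and $\gamma$.

\begin{prop}\label{pr:lambda}
Let $n\geq3$, and let $\Phi,\Phi'$ be topologically equivalent. Assume that both have corank at most one and $0\le k\le n-1$, or that $n\le4$ and $k\in\{0,1\}$. Then
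\[
\sum_\gamma a_{k,\gamma}\,e_\gamma(\Phi)=\sum_\gamma a_{k,\gamma}\,e_\gamma(\Phi').
\]
\end{prop}

\begin{proof}
If the zero set of $\lambda_k$ on $D^k(\Phi)$ is nonempty, it has positive dimension. So it is empty for both germs or for neither, and in the first case both sides vanish. Otherwise, by Lemma~\ref{le:cons}, the two sides are the Euler characteristics of the Milnor fibres of $\lambda_k$ on $D^k(\Phi)$ and $D^k(\Phi')$. The equivalence preserves the zero sets and their coorientations. If $k\le n-2$, then $H^1(D^k\setminus0;\Z)=0$ and Subsection~\ref{ss:cyclic} applies. If $k=n-1$, then $D^k$ is a normal surface and Lemma~\ref{le:rho} applies.
\end{proof}

\subsection{Germs of corank one}

\begin{prop}\label{pr:cor1}
Let $n\geq4$, and let $\Phi,\Phi'$ be topologically equivalent finitely determined germs of corank at most one. Then $e_\gamma(\Phi)=e_\gamma(\Phi')$ for all $\gamma$.
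\end{prop}

\begin{proof}
\emph{Types with a singular branch.} The link of $D^2(\Phi)$ is simply connected, if nonempty, since its germ has dimension $n-1\geq3$. By Corollary~\ref{co:coor}, the equivalence preserves the class $[y_1-y_2]\in H^1(D^2\setminus\Sigma;\Z)$.

Let $\gamma=(k_1,\dots,k_r)$ have codimension at most $n+1$, with $k_1\geq2$. Put $\gamma'=(k_1-1,1,k_2,\dots,k_r)$. The germ $D_{\gamma'}(\Phi)$ is empty or has positive dimension, and $D_\gamma$ is the zero set of $h=y_1-y_{k_1}$ on it. The class $[h]$ is the pull-back of $[y_1-y_2]$ by the projection $(x_1,x_{k_1})$, so it is preserved too. Hence $\chi(F_h)$ is the same for $\Phi$ and $\Phi'$. By Lemma~\ref{le:cons} and (M2),
\[
\chi(F_h)=\chi(D_\gamma(\Phi_t))=\sum_\beta b_{\gamma,\beta}\,e_\beta(\Phi),
\]
where $b_{\gamma,\beta}$ is the number of points of $D_\gamma$ over a point of type $\beta$. We have $b_{\gamma,\gamma}>0$. Every other $\beta$ in the sum has a singular branch and a stratum of smaller dimension. By induction on the dimension, $e_\gamma(\Phi)=e_\gamma(\Phi')$ for all types with a singular branch.

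\emph{Normal crossing types.} Write $(1^j)=(1,\dots,1)$. By Lemma~\ref{le:local}, $a_{k,(1^j)}$ equals $(k+1)!$ for $j=k+1$, and $0$ otherwise. So Proposition~\ref{pr:lambda} and the first part give the equality for $(1^j)$ with $j\le n$. The only remaining type is $(1^{n+1})$, and its number is determined by the second equation of \eqref{eq:sums}.
\end{proof}

It remains to remove the assumption on the corank of $\Phi'$.

\begin{prop}\label{pr:corank}
Let $n\geq5$, and let $\Phi,\Phi'$ be topologically equivalent finitely determined germs. If $\Phi$ has corank at most one, then so has $\Phi'$.
\end{prop}

\begin{proof}
The singular set of a stable map is the closure of its cross cap points, so it is the set where the map is not locally injective. Thus the singular set $\Sigma'$ of $\Phi'$ is homeomorphic off the origin to the manifold $\Sigma\setminus0$.

If $\Phi'$ had a point of corank at least two off the origin, it would have one of corank exactly two, by stability. Near such a point $\Sigma'$ is the product of a manifold and the cone over the Segre variety $\mathbb P^1\times\mathbb P^2$. The link of this cone is a $7$-manifold with $b_2=1$, so the product is not a topological manifold. Hence $\Phi'$ is a Morin map off the origin.

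We may assume $0\in\Sigma'$. Off the origin, the normal bundle of $\Sigma'$ in $D^2(\Phi')$ is $\ker d\Phi'$. It is topologically trivial by Subsection~\ref{ss:nu}, because $\ker d\Phi$ is generated by $\partial_y$.

Let $\mathcal K$ be the cokernel of the transposed Jacobian $\O^{n+1}\to\O^n$ of $\Phi'$, and define $\Sigma'$ by the maximal minors. They have the expected codimension $2$. So $\O_{\Sigma'}$ and $\mathcal K$ are Cohen--Macaulay of dimension $n-2\geq3$, by the Eagon--Northcott and Buchsbaum--Rim resolutions \cite[Appendix A2.6]{Eis}. Off the origin, $\mathcal K$ is the dual of $\ker d\Phi'$.

By Scheja's extension theorem \cite{Sch}, $H^1(\Sigma'\setminus0,\O)=0$ for a Stein representative. The exponential sequence shows that $\mathcal K$ is holomorphically trivial on $\Sigma'\setminus0$. Since both sheaves have depth at least $2$, we get $\mathcal K\cong\O_{\Sigma'}$. The corank of $\Phi'$ is the minimal number of generators of $\mathcal K_0$, so it is $1$.
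\end{proof}

\section{Germs of any corank in dimensions three and four}\label{s:glue}

\subsection{Preliminary summary of the section}

In this section $n\in\{3,4\}$, the germs $\Phi,\Phi'$ are topologically equivalent, and cohomology has rational coefficients. We write $\delta_\gamma=e_\gamma(\Phi)-e_\gamma(\Phi')$, omitting commas from $\gamma$. The possible types are
\[
1,\ 11,\ 111,\ 1111,\ 2,\ 21,\quad\text{and for $n=4$ also}\quad 11111,\ 211,\ 3.
\]
Proposition~\ref{pr:lambda} for $k=0,1$ gives
\begin{equation}\label{eq:two}
\delta_1+2\delta_2+3\delta_3=0,\qquad 2\delta_{11}+\delta_2+2\delta_{21}+2\delta_3=0,
\end{equation}
where the coefficients come from Lemma~\ref{le:local} and (M3). Subtracting both equations from $\sum r(\gamma)\delta_\gamma=0$, we obtain
\begin{equation}\label{eq:final}
3\delta_{111}+4\delta_{1111}+5\delta_{11111}+3\delta_{211}-2\delta_2-4\delta_3=0.
\end{equation}

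Suppose that both germs have multiplicity at most $2$. Then only the types $1$, $11$ and $2$ occur, and these equations give $\delta_2=\delta_1=\delta_{11}=0$. So from now on we assume, by symmetry, that \emph{$\Phi$ has multiplicity at least $3$}. We shall show that every term of \eqref{eq:final} is an explicit multiple of one number.

\subsection{The glued map}

For a surface $Z$ among the multiple point spaces and their diagonals, we write $Z(\Phi)$ for the normalization of the closure of its part off the origin. This is a finite disjoint union of normal surface germs.

\begin{lem}\label{le:orient}
The homeomorphism $\psi$ preserves the orientation of $\C^{n+1}$.
\end{lem}

\begin{proof}
Let $\gamma_0=(2,1)$ for $n=3$, and $\gamma_0=(3)$ for $n=4$. We first show that $\Phi_t$ has a point of type $\gamma_0$. Take a stable unfolding with $d$ parameters which contains the stabilization. It has points with local algebra $\C[y]/(y^3)$ arbitrarily close to the origin. This is clear in corank one. In higher corank it has points with local algebra $\C[x,y]/(x^2,xy,y^2)$, and this ideal deforms to $(x^2-\varepsilon y,xy,y^2)$.

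So the closure $V$ of the stratum of type $\gamma_0$ of the unfolding contains the origin, and it has dimension $d$. By local triviality, a point of $V$ where the unfolded map is stable has type $\gamma_0$. Hence $V$ meets the central fibre only at the origin. It therefore projects onto the parameter space, which proves the claim.

Put $Z=D^{n-1}$. Let $(A_1,A_2)=(\Sigma,q_2(D^3))$ for $n=3$, and $(A_1,A_2)=(\Sigma_{12},\Sigma_{13})$ for $n=4$. These curves meet exactly over the points of type $\gamma_0$, so some component of $Z(\Phi_t)$ meets both. The interior of that component is a Stein surface. Therefore its boundary is connected, and both curves reach the boundary. It follows that some component $Z_1$ of $Z(\Phi)$ contains branches of both curves.

Let $\xi\in H^1(Z_1\setminus A_1)$ be as in Lemma~\ref{le:rho}. By Corollary~\ref{co:coor}, the equivalence carries it to a class of the same kind for $\Phi'$. On a resolution of $A_1\cup A_2$, the link of a branch of $A_2$ is the meridian of an exceptional curve. So $\xi$ is positive on this link, and the same holds for $\Phi'$. Thus the equivalence preserves the orientation of this branch. It also preserves the coorientations of $A_2\subset Z$ and of all the $q_k$, hence it preserves the orientation of the target.
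\end{proof}

Choose Milnor balls $B$ for $\Phi$ and $B'\subset\psi(\operatorname{int}B)$ for $\Phi'$, and put $H=B\setminus\psi^{-1}(\operatorname{int}B')$. We glue three maps:
\[
\Phi_t\text{ over }B,\qquad \Phi\text{ over }H,\qquad \Phi'_t\text{ over }B'.
\]
The first two are glued over $\partial B$, using the triviality of the stabilization. The last two are glued over $\partial B'$ in the same way, using also $\phi$ and $\psi$. The resulting source and target are doubles of balls. Since the maps are products near the seams, we obtain a topological Morin map
\[
G:S^{2n}\to S^{2n+2},
\]
with the complex coorientation on all three parts.

Orient the target by the complex orientation of $B$. By Lemma~\ref{le:orient}, $B'$ then carries the opposite of its complex orientation. The same holds for the two ends of each closed manifold $D^k=D^k(G)$ and of its diagonals. No zero-dimensional stratum meets $H$, so the signed number of points of a zero-dimensional type $\gamma$ is $\delta_\gamma$. We define
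\[
\kappa=\langle s^{n-1},[D^2]\rangle .
\]
Below we identify classes of top degree with numbers.

\subsection{Euler characteristics of curves and surfaces}

For a multiple point space or a diagonal $Z$, write $\Delta\chi(Z)=\chi(Z(\Phi_t))-\chi(Z(\Phi'_t))$.

\begin{prop}\label{pr:adj}
\begin{enumerate}[(a)]
\item For the curves $\Sigma_{12}\subset D^{n-1}$ and $D^n$ we have
\[
\Delta\chi(\Sigma_{12})=(2w_{n-1}-s_{12})\,s_{12},\qquad \Delta\chi(D^n)=2w_n .
\]
\item For $n=4$ and the surfaces $\Sigma\subset D^2$ and $D^3$ we have
\[
2\Delta\chi(\Sigma)=\kappa-p_1(\Sigma),\qquad 2\Delta\chi(D^3)=4w_3^2-p_1(D^3).
\]
\end{enumerate}
The right hand sides are computed on the closed manifolds associated with $G$.
\end{prop}

\begin{proof}
Let $Z$ be one of the surfaces $D^{n-1}$ and $\Sigma$, the latter only for $n=4$. Put $c=2w_{n-1}$ and $c=s|_\Sigma$, respectively. We have
\[
Z(G)=Y\cup Z_H\cup(-Y'),
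\]
where $Y=Z(\Phi_t)$, $Y'=Z(\Phi'_t)$, and $Z_H\subset Z(\Phi)\setminus0$ is the part over $H$. By Corollary~\ref{co:c1}, the class $c$ restricts to the first Chern class on each part.

Let $\widetilde Z$ be a good resolution of $Z(\Phi)$. Its intersection form is nondegenerate, so every class in $H^2(\widetilde Z)$ vanishes on $Z(\Phi)\setminus0$. In particular $c$ and the classes of our curves vanish on $Z_H$. For classes vanishing on $\partial Y$, let $\langle a,b\rangle_Y$ be the product of $b$ with any relative lift of $a$. For classes on $Z(G)$ vanishing on $Z_H$ we then have
\begin{equation}\label{eq:split}
a\cdot b=\langle a,b\rangle_Y-\langle a,b\rangle_{Y'} .
\end{equation}
The triviality of the stabilization near $\partial B$ identifies $\partial Y$ with $\partial\widetilde Z$. It respects the curves and, up to homotopy, the complex structures along the boundary.

(a) Let $A\to Z=D^{n-1}$ be one of the two curves. In $Y$ it is immersed, with $d$ transverse double points. Put
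\[
\rho_Y=\chi(A(\Phi_t))-2d+\langle A-c_1,A\rangle_Y .
\]
Define $\rho_{\widetilde Z}$ in the same way from the strict transform $\widetilde A$ in an embedded resolution, where $\widetilde A$ is a union of disjoint discs. On the closed manifold $Y\cup(-\widetilde Z)$, the two curves and the two Chern classes glue together. If $e$ is the normal Euler number of the glued curve, then
\[
A^2=e+2d,\qquad c_1\cdot A=\chi(A(\Phi_t))-\chi(\widetilde A)+e .
\]
Hence $\rho_Y=\rho_{\widetilde Z}$.

On $\widetilde Z$ we have $\widetilde A=-\sum m_vE_v$ in cohomology, with $m_v=0$ on components that miss $\widetilde A$. Adjunction gives $(\widetilde A+E-c_1)\cdot E_v=-\chi(E_v^\circ)$, and $E\cdot\widetilde A=\chi(\widetilde A)$. Therefore
\[
\rho_{\widetilde Z}=\langle\widetilde A+E-c_1,\widetilde A\rangle_{\widetilde Z}=\sum m_v\chi(E_v^\circ).
\]
By Lemma~\ref{le:rho} and Corollary~\ref{co:coor}, we conclude that $\rho_Y=\rho_{Y'}$.

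Now subtract, using \eqref{eq:split}. On $Z(G)$, the number $A^2$ is the degree of the normal bundle $\nu$ of $A$ plus twice the signed number of double points. So
\[
\Delta\chi(A)=c\cdot A-\deg\nu .
\]
For $A=\Sigma_{12}$ this is the first formula. For $A=D^n$ it gives the second one, by Proposition~\ref{pr:transfer}.

(b) By (T4), the number $\theta_Y=\langle c_1,c_1\rangle_Y-2\chi(Y)-3\sigma(Y)$ equals the corresponding number for the minimal good resolution of $Z(\Phi)$. It is thus determined by the resolution graph. The homeomorphism of germs $Z(\Phi)\to Z(\Phi')$ preserves orientation, by Lemma~\ref{le:orient} and Corollary~\ref{co:coor}. Comparing nested conical neighbourhoods shows that $Z_H$ is an $h$-cobordism between the links. By (T3), applied to each component, $\theta_Y=\theta_{Y'}$.

The manifold $Z_H$ lies in the product of the link with $\R$, so its intersection form vanishes. By Novikov additivity $\sigma(Z(G))=\sigma(Y)-\sigma(Y')$. Together with \eqref{eq:split} and (T2), this gives $c^2-2\Delta\chi(Z)-p_1(Z(G))=0$.
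\end{proof}

\subsection{The case $n=3$}

By Corollary~\ref{co:closed},
\[
\delta_{21}=(q_2)_*1\cdot s=2\kappa,\qquad 24\,\delta_{1111}=(q_3)_*1=2w_3 .
\]
Each diagonal of $D^3$ has one point over each point of type $21$. So $w_3=3\delta_{21}=6\kappa$, and $\delta_{1111}=\kappa/2$. Counting the tuples over each type, Proposition~\ref{pr:adj}(a) reads
\[
\delta_2+\delta_{21}=\kappa,\qquad 6\delta_{111}+24\delta_{1111}+3\delta_{21}=12\kappa .
\]
Hence $\delta_2=\delta_{111}=-\kappa$. The left hand side of \eqref{eq:final} is $-3\kappa+2\kappa+2\kappa=\kappa$, so $\kappa=0$. With \eqref{eq:two}, all the $\delta_\gamma$ vanish.

\subsection{The case $n=4$}

We need two more identities for the glued map. Note that $c_1(\nu(q_1))=-2s$.

\begin{lem}\label{le:d3}
$\delta_3=2\kappa$.
\end{lem}

\begin{proof}
Let $U$ be the Thom class of the singular set $q_1(\Sigma)\subset S^8$. The preimage of this set in $D^2$ is $\Sigma\cup\Gamma$, where $\Gamma=q_2(\Sigma_{13})$ has real dimension $2$. The set $\Sigma\cap\Gamma$ is finite and lies over the points of type $3$. So $q_1^*U$ is dual to an element of
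\[
H_2(\Sigma\cup\Gamma)=H_2(\Sigma)\oplus H_2(\Gamma),
\]
and both components can be computed after removing $\Sigma\cap\Gamma$.

At generic points of $\Gamma$ the map $q_1$ is transverse to the singular set, so the second component is $[\Gamma]$. Along $\Sigma\setminus\Gamma$ the map $q_1$ is a locally flat immersion. By the self-intersection formula, the first component is dual to $c_1(\nu(q_1))|_\Sigma$. Since $H^4(S^8)=0$, we obtain
\[
0=-2s^2+(q_2)_*s_{13}\quad\text{in }H^4(D^2).
\]
Multiplying by $s$ gives $2\kappa=s_{12}s_{13}$. The curves $\Sigma_{12}$ and $\Sigma_{13}$ meet transversally, once over each point of type $3$, so $s_{12}s_{13}=\delta_3$.
\end{proof}

\begin{lem}\label{le:p1}
Let $j:M\to N$ be one of the maps $q_1$, $q_2$, or the inclusion $\Sigma\subset D^2$, and let $\Lambda$ be its singular set. Then
\[
p_1(M)=j^*p_1(N)-c_1(\nu(j))^2+2[\Lambda].
\]
\end{lem}

\begin{proof}
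By (M3) all singular points of $j$ are cross caps, and $\Lambda$ is a cooriented submanifold of real codimension $4$. Apply (T1) in the induced neighbourhood of $M\setminus\Lambda$. We get a normal plane bundle with Euler class $c_1(\nu(j))$, and an isomorphism of microbundles $\tau M\oplus\nu(j)\cong j^*\tau N$ over $M\setminus\Lambda$. Thus the class $j^*p_1(N)-p_1(M)-c_1(\nu(j))^2$ acquires a lift to $H^4(M,M\setminus\Lambda)$.

This lift is determined by its values on small normal $4$-discs of $\Lambda$. By the uniqueness in (T1), we may compute them in a chart, with the holomorphic normal bundle. There the isomorphism is complex linear. The relative second Chern class of $j^*TN-TM-\nu(j)$ on the disc is $1$, by the Porteous formula. Its relative Pontryagin class is $-2c_2=-2$.
\end{proof}

\emph{Isolated singularities.} On $D^3$ we have $s_{12}^2=(q_2)_*1\cdot s^2=2\kappa$ by Corollary~\ref{co:closed}, and $s_{12}s_{13}=2\kappa$ by Lemma~\ref{le:d3}. By symmetry, the product of any two diagonal classes is $2\kappa$. So
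\[
w_3s_{12}=6\kappa,\qquad w_3^2=18\kappa .
\]
Each of the six diagonals of $D^4$ has two points over each point of type $211$. Corollary~\ref{co:closed} therefore gives
\[
2\delta_{211}=(q_3)_*1\cdot s_{12}=12\kappa,\qquad w_4=12\delta_{211}=72\kappa,\qquad 120\,\delta_{11111}=2w_4=144\kappa .
\]

\emph{Pontryagin numbers.} The singular set of $q_1$ is $q_2(\Sigma_{23})$. By Lemma~\ref{le:p1},
\[
p_1(D^2)\cdot s=-4s^3+2s_{23}s_{12}=-4\kappa+4\kappa=0 .
\]
Hence $p_1(\Sigma)=-s^3=-\kappa$. Also $q_2^*p_1(D^2)=p_1(D^2)\cdot2s=0$. The singular set of $q_2$ consists of $2\delta_{211}=12\kappa$ points, counted with signs. So
\[
p_1(D^3)=-4(s_{13}+s_{23})^2+24\kappa=-8\kappa .
\]

\emph{Euler characteristics.} We insert these values into Proposition~\ref{pr:adj}, and count the tuples over each type:
\begin{align*}
\Delta\chi(\Sigma_{12})&=\delta_{21}+2\delta_{211}+\delta_3=10\kappa,\\
\Delta\chi(D^4)&=24\delta_{1111}+120\delta_{11111}+12\delta_{211}=144\kappa,\\
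\Delta\chi(\Sigma)&=\delta_2+\delta_{21}+\delta_{211}+\delta_3=\kappa,\\
\Delta\chi(D^3)&=6\delta_{111}+24\delta_{1111}+60\delta_{11111}+3\delta_{21}+12\delta_{211}+\delta_3=40\kappa .
\end{align*}
Solving these equations in order gives the following table.
\[
\begin{array}{c|ccccccc}
\gamma&3&211&11111&21&1111&2&111\\ \hline
\delta_\gamma&2\kappa&6\kappa&6\kappa/5&-4\kappa&-3\kappa&-3\kappa&-11\kappa/3
\end{array}
\]
The left hand side of \eqref{eq:final} is $(-11-12+6+18+6-8)\kappa=-\kappa$. So $\kappa=0$, and with \eqref{eq:two} all the $\delta_\gamma$ vanish.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Subsection~\ref{ss:topeq}, the germs are topologically equivalent. For $n=3,4$ the equality of the numbers $e_\gamma$ has just been proved, in any corank. For $n\geq5$ it follows from Propositions~\ref{pr:corank} and~\ref{pr:cor1}. The equality of the image Milnor numbers follows from \eqref{eq:sums}.
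\end{proof}

\section{Final remark and open questions}\label{s:que}

The framing formula of Section~\ref{s:fram} holds in every dimension. The bound $n\le4$ enters through Proposition~\ref{pr:adj}, which compares Euler characteristics only for curves and surfaces. For $n=5$ the spaces $\Sigma$ and $D^3$ have dimension three, and in corank at least two we have no substitute for that proposition.

\begin{question}
Is $\mu_I$ a topological invariant of germs of corank at least two for $5\le n\le14$?
\end{question}

\begin{question}
Is the corank of a finitely determined germ from $\C^n$ to $\C^{n+1}$ a topological invariant? Proposition~\ref{pr:corank} only separates corank at most one from higher corank, for $n\geq5$.
\end{question}

\begin{question}
Does Theorem~\ref{th:main} have an analogue for the discriminant Milnor number of germs from $\C^n$ to $\C^p$ with $n\geq p$?
\end{question}

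\end{document}
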